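\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,bm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{assm}{Assumption}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}

\def\T{{\mathrm{\scriptscriptstyle T}}}
\def\v{{\varepsilon}}
\def\R{\mathbb R}
\def\E{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\hat}{\widehat}
\newcommand{\vv}[1]{\boldsymbol{#1}}
\newcommand{\dto}{\overset{d.}{\to}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\av}{av}

\title{A short proof of asymptotic normality for the many-sample\\
dimensionality test for large covariance matrices}
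\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the central limit theorem of Mei, Wang and Yao for testing the dimension of the span of $q$ covariance matrices of size $p\times p$. Their statistic is an average of principal minors of a sample Gram matrix. We expand it to first order and apply Lyapunov's theorem to the linear term. The remainder is $O_P(p^{-2})$, so neither a H\'ajek projection nor a moment calculation for random determinants is needed. We also show that the theorem as originally printed omits a non-degeneracy condition, and we prove it under a weaker condition than the one its original proof uses implicitly. For a family of null models, our condition is necessary as well as sufficient.
\end{abstract}

\tableofcontents

\section{Introduction}

Comparing the covariance matrices $\vv\Sigma_1,\ldots,\vv\Sigma_q$ of several $p$-dimensional populations is a classical task of multivariate analysis. When $p$ is comparable to the sample sizes, the null distributions of the test statistics have to be derived afresh. Three hypotheses of increasing generality have been treated in this regime:
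\begin{itemize}
\item[(I)] equality of the matrices, for two groups in \cite{LC} and for a growing number of groups in \cite{DD,MWY24};
\item[(II)] proportionality of the matrices, for two groups in \cite{CLTZ} and for a growing number of groups in \cite{MWY24};
\item[(III)] the dimensionality hypothesis, that the matrices span a space of given dimension $d_0$, in \cite{MWY}.
\end{itemize}

For (III), Mei, Wang and Yao \cite{MWY} average the principal minors of order $d_0+1$ of an estimated Gram matrix. Their main result, Theorem 2.4 of \cite{MWY}, is the asymptotic normality of this average under both the null and the alternative. They treat it as a generalized $U$-statistic and compute its H\'ajek projection, as in \cite{MWY24}. We know of no other proof.

The main contribution of this paper is a proof by the delta method. Each entry of the Gram matrix is estimated with an error of order $1/p$. Replacing the minors by their linear approximations therefore costs $O_P(p^{-2})$. The statistic is normalized by $q^{1/2}p$, so the assumption $q=o(p^2)$ makes this cost negligible. The linear term is, up to a small error, a sum of $q$ independent variables, and its variance is read off from two orthogonal pieces.

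The statement of the theorem needs one correction. It is printed under the sole condition that a population quantity $M_p^{(d_0)}$ is positive, and in that form it is false: Example \ref{ex} satisfies all its hypotheses and has limit $\mathcal N(-2,1)$. The proof in \cite{MWY} implicitly takes $M_p^{(d_0)}$ to be bounded away from zero. We prove an expansion that requires only positivity. It gives the theorem whenever $q^{1/2}/(pM_p^{(d_0)})\to0$, and in particular in all cases covered by the original argument.

The tools are standard. The splitting of the entries of the sample Gram matrix is Hoeffding's decomposition \cite{Hoeffding}. The $U$-statistics for $\tr(\vv\Sigma_i\vv\Sigma_j)$ that appear in it, and their leading variances, are known from \cite{CZZ,LC}. The ratios of elementary symmetric polynomials in Appendix \ref{app:grad} are familiar from fixed-size determinantal point processes \cite{KT}. We prove all that we use, apart from textbook facts and Burkholder's inequality.

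Section \ref{sec:main} states the results and compares the two proofs. The proof of the main theorem occupies Appendices \ref{app:aux}--\ref{app:main}. Appendices \ref{app:cor} and \ref{app:sharp} treat the estimated variance and the non-degeneracy condition.

\section{Main Results}\label{sec:main}

\subsection{Basic settings and assumptions}

For $i\in[q]=\{1,\ldots,q\}$ we observe $n_i$ copies $\vv x_{i,1},\ldots,\vv x_{i,n_i}$ of a random vector $\vv x_i\in\R^p$, all observations being independent. Let $d$ be the dimension of the span of the covariance matrices $\vv\Sigma_1,\ldots,\vv\Sigma_q$. For a fixed integer $d_0\ge1$, the problem is to test $H_0: d=d_0$ against $H_1:d>d_0$.

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\|\cdot\|_r$ for the $L^r$ norm of a random variable. For symmetric $p\times p$ matrices, $\langle\vv A,\vv B\rangle=\tr(\vv A\vv B)/p$, and $\mathcal D(\vv A)$ is the diagonal part of $\vv A$. Limits are taken as $p\to\infty$. Constants do not depend on $p$ or on the group, and $C$ may change from line to line.

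\begin{assm}\label{a1}
$\vv x_i=\vv\Sigma_i^{1/2}\vv z_i$, where the coordinates of $\vv z_i$ are i.i.d.\ with mean $0$, variance $1$, fourth moment $\nu_4$ and eighth moment at most $C$.
\end{assm}
\begin{assm}\label{a2}
$\max_i\|\vv\Sigma_i\|\le C$ and $(pq)^{-1}\sum_i\tr\vv\Sigma_i\ge c>0$.
\end{assm}
\begin{assm}\label{a3}
The ratios $c_{i,p}=p/n_i$ satisfy $0<c_0\le c_{i,p}\le C_0$.
\end{assm}
\begin{assm}\label{a4}
$q\to\infty$ and $q=o(p^2)$.
\end{assm}

These are the assumptions of \cite{MWY}. The bounds in Assumptions \ref{a1} and \ref{a3} are read uniformly in $i$ and $p$, as the uniform remainder estimates of that paper require. We do not need the ratios $c_{i,p}$ to converge.

\subsection{The population Gram matrix}

Let $\vv G$ be the $q\times q$ matrix with entries $G_{ij}=\langle\vv\Sigma_i,\vv\Sigma_j\rangle$. It is non-negative definite of rank $d$, and its entries are bounded. With $\vv G(J)$ the principal submatrix indexed by $J\subset[q]$, put
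\begin{equation}\label{eq:M}
M_p^{(l)}=\binom ql^{-1}\sum_{|J|=l}\det\vv G(J).
\end{equation}
This is positive for $l\le d$ and zero for $l>d$. The limiting variance involves the matrices
\begin{equation}\label{eq:R}
\vv R_i=\binom{q-1}{d_0}^{-1}\sum_{\{j_1,\ldots,j_{d_0}\}\not\ni i}
\det\begin{pmatrix}
\vv\Sigma_i&\vv\Sigma_{j_1}&\cdots&\vv\Sigma_{j_{d_0}}\\
G_{j_1i}&G_{j_1j_1}&\cdots&G_{j_1j_{d_0}}\\
\vdots&\vdots&\ddots&\vdots\\
G_{j_{d_0}i}&G_{j_{d_0}j_1}&\cdots&G_{j_{d_0}j_{d_0}}
\end{pmatrix},
\end{equation}
where the determinant means its Laplace expansion along the first row.

The first lemma shows that the $\vv R_i$ come from the gradient of \eqref{eq:M}. For $d\ge d_0$, define
\begin{equation}\label{eq:P}
\vv W=\sum_{|J|=d_0+1}\adj\vv G(J),\qquad
\vv P=\frac{\vv W}{\binom q{d_0}M_p^{(d_0)}},\qquad
\vv B_i=\sum_{j=1}^qP_{ij}\vv\Sigma_j.
\end{equation}
Here each adjugate is placed in the rows and columns $J$ of a $q\times q$ matrix that is zero elsewhere.

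\begin{lem}\label{lem:grad}
If $d\ge d_0$, then
\[
\|\vv I_q-\vv P\|_F^2\le d_0,\qquad
\langle\vv B_i,\vv B_i\rangle\le G_{ii},\qquad
\vv R_i=\frac q{q-d_0}M_p^{(d_0)}\vv B_i .
\]
Under $H_0$, every $\vv B_i$ is zero.
\end{lem}

The proof is in Appendix \ref{app:grad}.

\subsection{The sample Gram matrix}

Let $\vv S_i=n_i^{-1}\sum_a\vv x_{i,a}\vv x_{i,a}^\T$. For a function $f$ of a few observations from one group, $\av f$ denotes its average over all ordered choices of distinct observations from that group. The sample Gram matrix $\hat{\vv G}$ of \cite{MWY} has entries $\hat G_{ij}=\langle\vv S_i,\vv S_j\rangle$ for $i\ne j$, and
\begin{equation}\label{eq:Ghat}
\begin{split}
\hat G_{ii}&=\frac{\tr\vv S_i^2-n_i^{-1}(\tr\vv S_i)^2-(n_i^{-1}-n_i^{-2})\,p\,\hat\eta_i}{p\,(1-1/n_i)(1-2/n_i)},\\
\hat\eta_i&=\frac1{4p}\av\big(|\vv x_{i,1}-\vv x_{i,2}|^2-|\vv x_{i,3}-\vv x_{i,4}|^2\big)^2 .
\end{split}
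\end{equation}
To describe the error $\vv\v=\hat{\vv G}-\vv G$, put $\vv Y_{i,a}=\vv x_{i,a}\vv x_{i,a}^\T-\vv\Sigma_i$ and $\vv\Delta_i=\vv S_i-\vv\Sigma_i$, and let
\[
\xi_{ij}=\langle\vv\Delta_i,\vv\Delta_j\rangle\quad(i\ne j),\qquad
\xi_{ii}=\av\langle\vv Y_{i,1},\vv Y_{i,2}\rangle .
\]
In both cases, $\xi_{ij}$ is the average of $\langle\vv Y_{i,a},\vv Y_{j,b}\rangle$ over $(i,a)\ne(j,b)$. For symmetric $\vv B$, put
\[
\mu_i(\vv B)=\frac2p\tr\big((\vv\Sigma_i^{1/2}\vv B\vv\Sigma_i^{1/2})^2\big)
+\frac{\nu_4-3}p\tr\big(\mathcal D(\vv\Sigma_i^{1/2}\vv B\vv\Sigma_i^{1/2})^2\big).
\]

\begin{lem}\label{lem:err}
Under Assumptions \ref{a1}--\ref{a3},
\begin{equation}\label{eq:dec}
\v_{ij}=\langle\vv\Delta_i,\vv\Sigma_j\rangle+\langle\vv\Sigma_i,\vv\Delta_j\rangle+\xi_{ij}+\delta_{ij}\rho_i,
\end{equation}
where $\delta_{ij}$ is Kronecker's symbol and all terms are centered. Moreover:
\begin{itemize}
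\item[(a)] For every deterministic symmetric $\vv B$,
\[
\|\langle\vv\Delta_i,\vv B\rangle\|_4\le C\langle\vv B,\vv B\rangle^{1/2}/p,\qquad
p^2\Var\langle\vv\Delta_i,\vv B\rangle=c_{i,p}\,\mu_i(\vv B).
\]
\item[(b)] The $\xi_{ij}$, $i\le j$, are uncorrelated with each other and with the variables in (a), and
\[
\|\xi_{ij}\|_4\le C/p,\qquad
p^2\E\xi_{ij}^2=2(1+\delta_{ij})\,c_{i,p}c_{j,p}G_{ij}^2+O(1/p).
\]
\item[(c)] $\rho_i$ depends only on the $i$th sample, and $\|\rho_i\|_2\le Cp^{-3/2}$.
\end{itemize}
\end{lem}

The proof is in Appendix \ref{app:err}.

\subsection{The test statistic and its asymptotic properties}

Define $\hat M_p^{(l)}$ by \eqref{eq:M} with $\hat{\vv G}$ in place of $\vv G$. Following \cite{MWY}, let
\[
\beta_p=\frac1q\sum_{i=1}^qc_{i,p}^2G_{ii}^2,\qquad
r_p=\frac1q\sum_{i=1}^qc_{i,p}\,\mu_i(\vv R_i),\qquad
\sigma_p^2=4(d_0+1)^2\big\{(M_p^{(d_0)})^2\beta_p+r_p\big\}.
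\]
We study $T_p$, and the size of the error will be governed by $\theta_p$:
\[
T_p=\frac{q^{1/2}p\,\big(\hat M_p^{(d_0+1)}-M_p^{(d_0+1)}\big)}{\sigma_p},\qquad
\theta_p=\frac{q^{1/2}}{p\,M_p^{(d_0)}} .
\]

\begin{thm}\label{thm:main}
Let $d\ge d_0$ and let Assumptions \ref{a1}--\ref{a4} hold. Then
\begin{equation}\label{eq:main}
T_p=Z_p+O_P(\theta_p),\qquad\text{where}\quad Z_p\dto\mathcal N(0,1).
\end{equation}
Hence $T_p\dto\mathcal N(0,1)$ whenever $\theta_p\to0$, and in particular whenever $\liminf M_p^{(d_0)}>0$. Under $H_0$, the quantities $\vv R_i$, $r_p$ and $M_p^{(d_0+1)}$ vanish, so that
\[
T_p=\frac{q^{1/2}p\,\hat M_p^{(d_0+1)}}{2(d_0+1)M_p^{(d_0)}\beta_p^{1/2}} .
\]
\end{thm}

The proof is in Appendix \ref{app:main}.

\begin{rem}
Since $G_{ii}\ge(\tr\vv\Sigma_i/p)^2$, Jensen's inequality gives
\begin{equation}\label{eq:low}
M_p^{(1)}\ge c^2,\qquad\beta_p\ge c_0^2c^4 .
\end{equation}
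Thus $\theta_p\to0$ is automatic for $d_0=1$.
\end{rem}

The validity of the test with estimated variance (cf.\ Theorem 2.5 of \cite{MWY}) follows at once; see Appendix \ref{app:cor}.

\begin{corollary}\label{cor}
Let $\hat\beta_p=q^{-1}\sum_ic_{i,p}^2\hat G_{ii}^2$ and $\hat\sigma_p=2(d_0+1)|\hat M_p^{(d_0)}|\hat\beta_p^{1/2}$. Under Assumptions \ref{a1}--\ref{a4}, both $\hat M_p^{(d_0)}-M_p^{(d_0)}$ and $\hat\beta_p-\beta_p$ are $O_P(1/p)$. If moreover $H_0$ holds and $\theta_p\to0$, then $q^{1/2}p\,\hat M_p^{(d_0+1)}/\hat\sigma_p\dto\mathcal N(0,1)$.
\end{corollary}

\subsection{The non-degeneracy condition}

The error term in \eqref{eq:main} is attained, so the condition $\theta_p\to0$ cannot be dropped.

\begin{prop}\label{prop:sharp}
Under Assumptions \ref{a1}--\ref{a4}, let $d=d_0=2$, $n_i=p$ for all $i$, and $\max_i\|\vv\Sigma_i-\vv I_p\|\to0$. Then
\[
T_p=Z_p-(1+o_P(1))\,\theta_p .
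\]
Consequently $T_p\dto\mathcal N(0,1)$ if and only if $\theta_p\to0$.
\end{prop}

The proof is in Appendix \ref{app:sharp}. We do not claim that the condition is necessary for every sequence of models outside this family.

\begin{example}\label{ex}
Take Gaussian data with $q=n_i=p$. Let $\vv\Sigma_i=\vv I_p$ for odd $i$, and $\vv\Sigma_i=\vv I_p+p^{-1/4}\,\mathrm{diag}(1,-1,1,-1,\ldots)$ for even $i$. Then $d=2$, and all hypotheses of Theorem 2.4 of \cite{MWY} hold with $d_0=2$. A $2\times2$ principal minor of $\vv G$ equals $p^{-1/2}(1+O(p^{-2}))$ if its two indices have opposite parity, and is zero otherwise. Hence $M_p^{(2)}\sim p^{-1/2}/2$ and $\theta_p\to2$, so that $T_p\dto\mathcal N(-2,1)$.
\end{example}

\subsection{Comparison with the proof in \texorpdfstring{\cite{MWY}}{Mei, Wang and Yao}}

Appendices A--C of \cite{MWY} take the projection before expanding the determinants. This calls for covariance formulas for products of traces, and for the means, conditional means and variances of cyclic products of the $\hat G_{ij}$. The variance of the projection is then expanded into six families of covariances, which are reassembled into $\mu_i(\vv R_i)$. A further fourth-moment calculation is needed for Lyapunov's condition.

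Linearizing first removes these steps. One Taylor bound controls both the bias and the nonlinear fluctuations. The matrix $\vv R_i$ appears directly as the coefficient of $\vv\Delta_i$, and no product of entries of $\hat{\vv G}$ has to be evaluated.

The lower bound on $M_p^{(d_0)}$ enters Appendix C of \cite{MWY} where an additive error $o(1/q)$ is neglected against the variance $\sigma_p^2/q$. This step presumes $\liminf\sigma_p>0$. By Lemma \ref{lem:grad} and \eqref{eq:low}, the ratio $\sigma_p/M_p^{(d_0)}$ is bounded above and below, so this is the case $\liminf M_p^{(d_0)}>0$ of Theorem \ref{thm:main}.

\appendix

\section{An Auxiliary Lemma}\label{app:aux}

Burkholder's inequality \cite{Burk} states that martingale differences $D_a$ satisfy $\|\sum_aD_a\|_4\le C\|(\sum_aD_a^2)^{1/2}\|_4$ with an absolute constant $C$. By Minkowski's inequality,
\begin{equation}\label{eq:burk}
\Big\|\sum_aD_a\Big\|_4^2\le C\sum_a\|D_a\|_4^2 .
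\end{equation}
We record two well-known consequences; for the second, compare \cite[Lemma B.26]{BS}.

\begin{lem}\label{lem:aux}
\begin{itemize}
\item[(i)] Let $w_1,w_2,\ldots$ be finitely many independent random elements. For $a<b$, let $h_{ab}\in L^4$ be a function of $(w_a,w_b)$ with $\E[h_{ab}\mid w_a]=\E[h_{ab}\mid w_b]=0$. Then the $h_{ab}$ are orthogonal to each other and to every square-integrable function of a single $w_l$, and
\[
\Big\|\sum_{a<b}h_{ab}\Big\|_4^2\le C\sum_{a<b}\|h_{ab}\|_4^2 .
\]
\item[(ii)] Let $\vv z$ be a vector of any length with coordinates as in Assumption \ref{a1}, and let $\vv A$ be symmetric. Then
\[
\Var(\vv z^\T\vv A\vv z)=2\tr\vv A^2+(\nu_4-3)\tr\mathcal D(\vv A)^2,\qquad
\|\vv z^\T\vv A\vv z-\tr\vv A\|_4\le C\|\vv A\|_F .
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) For orthogonality, integrate out a variable that occurs in $h_{ab}$ but not in the other factor. For the inequality, apply \eqref{eq:burk} to $D_b=\sum_{a<b}h_{ab}$, and then to each of these inner sums conditionally on $w_b$.

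(ii) Write $\vv z^\T\vv A\vv z-\tr\vv A=\sum_sA_{ss}(z_s^2-1)+2\sum_{s<t}A_{st}z_sz_t$. The terms are orthogonal, which gives the variance. Bound the first sum by \eqref{eq:burk} and the second by (i).
\end{proof}

\section{Proof of Lemma \ref{lem:grad}}\label{app:grad}

The matrix $\vv W$ is the gradient at $\vv G$ of the sum of the principal minors of order $d_0+1$. A sum of all principal minors of a given order is, up to sign, a coefficient of the characteristic polynomial, so it is invariant under orthogonal conjugation. We may therefore compute $\vv P$ in an eigenbasis of $\vv G$, where all the adjugates are diagonal. Let $\lambda_1,\ldots,\lambda_q\ge0$ be the eigenvalues, and put $\lambda_K=\prod_{t\in K}\lambda_t$. In this basis $\vv P$ is diagonal, with entries
\[
\pi_s=\sum_{|K|=d_0,\ K\not\ni s}\lambda_K\Big/\sum_{|K|=d_0}\lambda_K .
\]
Clearly $0\le\pi_s\le1$ and $\sum_s(1-\pi_s)=d_0$. Hence $\|\vv I_q-\vv P\|_F^2\le d_0$, and $\vv G-\vv P\vv G\vv P$ is non-negative definite. It follows that $\langle\vv B_i,\vv B_i\rangle=(\vv P\vv G\vv P)_{ii}\le G_{ii}$. Under $H_0$ exactly $d_0$ eigenvalues are non-zero, so $\pi_s\lambda_s=0$ for every $s$. Then $\vv P\vv G\vv P=\vv O$, and every $\vv B_i$ vanishes.

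Finally, with $J=\{i,j_1,\ldots,j_{d_0}\}$, the determinant in \eqref{eq:R} equals $\sum_{j\in J}(\adj\vv G(J))_{ij}\vv\Sigma_j$. Summing over $J\ni i$ gives
\[
\binom{q-1}{d_0}\vv R_i=\sum_jW_{ij}\vv\Sigma_j=\binom q{d_0}M_p^{(d_0)}\vv B_i ,
\]
which is the stated formula for $\vv R_i$. \qed

\section{Proof of Lemma \ref{lem:err}}\label{app:err}

\emph{Part (a).} With $\vv A=\vv\Sigma_i^{1/2}\vv B\vv\Sigma_i^{1/2}$, the variable $p\langle\vv\Delta_i,\vv B\rangle$ is the mean of $n_i$ independent copies of $\vv z_i^\T\vv A\vv z_i-\tr\vv A$. Also $\|\vv A\|_F^2\le Cp\langle\vv B,\vv B\rangle$. Both claims follow from Lemma \ref{lem:aux}(ii) and \eqref{eq:burk}.

\medskip
\emph{Part (b).} Let $h=\langle\vv Y_{i,a},\vv Y_{j,b}\rangle$ with $(i,a)\ne(j,b)$. It has conditional mean zero given either observation. Given $\vv x_{j,b}$, the variable $ph$ is a centered quadratic form with matrix
\[
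\vv A=\vv w\vv w^\T-\E\,\vv w\vv w^\T,\qquad\vv w=\vv\Sigma_i^{1/2}\vv x_{j,b}.
\]
We have $\E|\vv w|^2=pG_{ij}$ and $\|\E\,\vv w\vv w^\T\|_F^2=O(p)$. Lemma \ref{lem:aux}(ii) gives $\big\||\vv w|^2-pG_{ij}\big\|_4=O(p^{1/2})$ and $\Var(w_s^2)=O(1)$ for every coordinate $s$. Therefore $\|\vv A\|_F\le|\vv w|^2+\E|\vv w|^2$ has $L^4$ norm $O(p)$, and
\begin{gather*}
\E\tr\vv A^2=\E|\vv w|^4-\|\E\,\vv w\vv w^\T\|_F^2=p^2G_{ij}^2+O(p),\\
\E\tr\mathcal D(\vv A)^2=\sum_s\Var(w_s^2)=O(p).
\end{gather*}
Applying Lemma \ref{lem:aux}(ii) conditionally, we get $\|h\|_4\le C$ and $\E h^2=2G_{ij}^2+O(1/p)$. Now $\xi_{ij}$ is the average of $n_in_j$ such terms if $i\ne j$, and of $\binom{n_i}2$ such terms if $i=j$. All claims follow from Lemma \ref{lem:aux}(i).

\medskip
\emph{The decomposition and part (c).} For $i\ne j$, \eqref{eq:dec} is bilinearity. For $i=j$, drop the group index and put
\[
U=\av(\vv x_1^\T\vv x_2)^2,\qquad V=\av\big(|\vv x_1|^4-|\vv x_1|^2|\vv x_2|^2\big).
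\]
Separating equal from distinct indices gives $\tr\vv S^2-n^{-1}(\tr\vv S)^2=(1-1/n)(U+V/n)$. So \eqref{eq:Ghat} reads
\[
p\,\hat G_{ii}=U+\frac{2U+V-p\hat\eta}{n-2}.
\]
By bilinearity, $U/p=\av\langle\vv\Sigma+\vv Y_1,\vv\Sigma+\vv Y_2\rangle=G_{ii}+2\langle\vv\Delta,\vv\Sigma\rangle+\xi_{ii}$. Thus \eqref{eq:dec} holds with $\rho=(2U+V-p\hat\eta)/(p(n-2))$.

To bound $\rho$, let
\[
u=|\vv x_1|^2+|\vv x_2|^2-|\vv x_3|^2-|\vv x_4|^2,\qquad v=\vv x_1^\T\vv x_2-\vv x_3^\T\vv x_4 .
\]
Then $p\hat\eta=\av(u/2-v)^2$ and $\av u^2=4V$, while $\av v^2=2U-2\av[(\vv x_1^\T\vv x_2)(\vv x_3^\T\vv x_4)]$. Hence
\[
\rho=\frac{\av g}{p(n-2)},\qquad g=uv+2(\vv x_1^\T\vv x_2)(\vv x_3^\T\vv x_4).
\]
Each term in the expansion of $g$ is linear in one of the four observations, so $\E g=0$. The variables $u$, $v$, $\vv x_1^\T\vv x_2$ and $\vv x_3^\T\vv x_4$ are centered quadratic forms in $4p$ i.i.d.\ coordinates, with matrices of Frobenius norm $O(p^{1/2})$. Lemma \ref{lem:aux}(ii) and the Cauchy--Schwarz inequality give $\|g\|_2\le Cp$. Two terms of $\av g$ are independent unless they share an observation, which happens for at most a fraction $16/n$ of the pairs of terms. So $\|\av g\|_2\le Cp\,n^{-1/2}$, and $\|\rho\|_2\le Cp^{-3/2}$. \qed

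\section{Proof of Theorem \ref{thm:main}}\label{app:main}

Write $k=d_0+1$ and $M=M_p^{(d_0)}$. The statements specific to $H_0$ follow from Lemma \ref{lem:grad} and $\operatorname{rank}\vv G=d_0$. It remains to prove \eqref{eq:main}.

\medskip
\emph{Step 1: linearization.} Lemma \ref{lem:err} gives $\|\v_{ij}\|_2\le C/p$ and $\|\v_{ij}-\delta_{ij}\rho_i\|_4\le C/p$. By Markov's inequality and $q=o(p^2)$, for every fixed $t>0$,
\begin{equation}\label{eq:max}
\P\Big(\max_{i,j}|\v_{ij}|>t\Big)\le C\Big(\frac{q^2}{p^4t^4}+\frac q{p^3t^2}\Big)\to0 .
\end{equation}
On the event $\max_{i,j}|\v_{ij}|\le1$, Taylor's formula for the determinant on a bounded set of $k\times k$ matrices gives, for every $J$ of size $k$,
\[
\Big|\det\hat{\vv G}(J)-\det\vv G(J)-\tr\big(\adj\vv G(J)\,\vv\v(J)\big)\Big|\le C\sum_{i,j\in J}\v_{ij}^2 .
\]
The average over $J$ of the right-hand side has expectation $O(p^{-2})$. By \eqref{eq:P} and $\binom q{d_0}/\binom qk=k/(q-d_0)$, we obtain
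\begin{equation}\label{eq:lin}
\hat M_p^{(k)}-M_p^{(k)}=\frac{kM}{q-d_0}\tr(\vv P\vv\v)+\mathcal R_p,\qquad\mathcal R_p=O_P(p^{-2}).
\end{equation}

\emph{Step 2: the linear term.} Put $\zeta_i=p\,(2\langle\vv\Delta_i,\vv B_i\rangle+\xi_{ii})$. Inserting \eqref{eq:dec},
\[
p\tr(\vv P\vv\v)=\sum_i\zeta_i+p\sum_{i,j}(P_{ij}-\delta_{ij})\xi_{ij}+p\sum_iP_{ii}\rho_i .
\]
By Lemmas \ref{lem:grad} and \ref{lem:err}(b), the second term has $L^2$ norm at most $C\|\vv P-\vv I_q\|_F=O(1)$. The $P_{ii}$ are bounded and the $\rho_i$ are independent and centered, so the third term has $L^2$ norm $O((q/p)^{1/2})$. Both are $o_P(q^{1/2})$.

The $\zeta_i$ are independent and centered. Since $\langle\vv B_i,\vv B_i\rangle\le G_{ii}\le C$, Lemma \ref{lem:err} gives $\|\zeta_i\|_4\le C$ and
\[
s_p^2:=\frac1q\sum_i\Var\zeta_i=4\beta_p+\frac4q\sum_ic_{i,p}\,\mu_i(\vv B_i)+O(1/p).
\]
Here $\mu_i\ge0$, being a multiple of a variance, and $\beta_p$ is bounded below by \eqref{eq:low}. So Lyapunov's ratio $\sum_i\E\zeta_i^4/(qs_p^2)^2$ is $O(1/q)$, and
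\begin{equation}\label{eq:clt}
\frac{p\tr(\vv P\vv\v)}{q^{1/2}s_p}\dto\mathcal N(0,1).
\end{equation}

\emph{Step 3: normalization.} By Lemma \ref{lem:grad}, $\mu_i(\vv R_i)=(q/(q-d_0))^2M^2\mu_i(\vv B_i)$, so $\sigma_p/(kMs_p)\to1$. Multiplying \eqref{eq:lin} by $q^{1/2}p/\sigma_p$ gives
\begin{equation}\label{eq:TZ}
T_p=Z_p+\frac{q^{1/2}p\,\mathcal R_p}{\sigma_p},\qquad
Z_p=\frac q{q-d_0}\cdot\frac{kMs_p}{\sigma_p}\cdot\frac{p\tr(\vv P\vv\v)}{q^{1/2}s_p}.
\end{equation}
By \eqref{eq:clt}, $Z_p\dto\mathcal N(0,1)$. Since $\sigma_p\ge2kM\beta_p^{1/2}$, the term containing $\mathcal R_p$ is $O_P(\theta_p)$. \qed

\section{Proof of Corollary \ref{cor}}\label{app:cor}

On the event $\max_{i,j}|\v_{ij}|\le1$, we have $|\hat G_{ii}^2-G_{ii}^2|\le C|\v_{ii}|$ and, for $|J|=d_0$,
\[
|\det\hat{\vv G}(J)-\det\vv G(J)|\le C\sum_{i,j\in J}|\v_{ij}| .
\]
Averaging, and using \eqref{eq:max} and $\E|\v_{ij}|\le C/p$, we get the two $O_P(1/p)$ bounds. If $\theta_p\to0$, then $pM_p^{(d_0)}\to\infty$. With \eqref{eq:low}, this gives $\hat\sigma_p/\sigma_p\to1$ in probability under $H_0$. Theorem \ref{thm:main} and Slutsky's lemma finish the proof. \qed

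\section{Proof of Proposition \ref{prop:sharp}}\label{app:sharp}

Here $G_{ij}\to1$ uniformly, $\beta_p\to1$ and $\sigma_p=6M_p^{(2)}\beta_p^{1/2}$. By \eqref{eq:TZ}, it suffices to show that $p^2\mathcal R_p\to-6$ in probability.

For $3\times3$ matrices, Taylor's formula terminates: $\mathcal R_p$ is the average over $|J|=3$ of $\tr(\vv G(J)\adj\vv\v(J))+\det\vv\v(J)$. For symmetric $\vv A$, and with $\vv1=(1,1,1)^\T$, let
\[
\psi(\vv A)=\vv1^\T(\adj\vv A)\vv1=(A_{11}-2A_{13}+A_{33})(A_{22}-2A_{23}+A_{33})-(A_{12}-A_{13}-A_{23}+A_{33})^2 .
\]
By $G_{ij}\to1$, \eqref{eq:max} and $\E\v_{ij}^2\le Cp^{-2}$, the remainder $\mathcal R_p$ equals the average of $\psi(\vv\v(J))$ up to $o_P(p^{-2})$.

Put $a_i=\langle\vv\Delta_i,\vv I_p\rangle$. By Lemma \ref{lem:err}, $\|\v_{ij}-a_i-a_j-\xi_{ij}\|_2=o(1/p)$ uniformly. The quadratic form $\psi$ is unchanged when $a_i+a_j$ is added to the $(i,j)$ entry for all $i,j$. Hence, with $\vv\xi=(\xi_{ij})$, we have $\E|\psi(\vv\v(J))-\psi(\vv\xi(J))|=o(p^{-2})$ uniformly in $J$. By Lemma \ref{lem:err}(b),
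\[
\E\psi(\vv\xi(J))=-\sum_{i,j\in J,\ i<j}\E\xi_{ij}^2=-\frac{6+o(1)}{p^2},\qquad
\|\psi(\vv\xi(J))\|_2\le\frac C{p^2}.
\]
These variables are independent for disjoint sets $J$, so their average has variance $O(p^{-4}/q)$. This proves $p^2\mathcal R_p\to-6$.

If $\theta_p\not\to0$, then $\theta_p\to\theta\in(0,\infty]$ along a subsequence. Along it, $T_p$ converges in distribution to $\mathcal N(-\theta,1)$ if $\theta<\infty$, and tends to $-\infty$ in probability otherwise. This gives the last assertion. \qed

\end{document}
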